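\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\si}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
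\newcommand{\inn}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\w}{\mathsf w}
\newcommand{\To}{\longrightarrow}

\title[Homological smoothness of generalized Weyl algebras]{On homological smoothness of generalized Weyl algebras over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which generalized Weyl algebras over a homologically smooth algebra are homologically smooth. The base may be noncommutative and non-noetherian, the degree is arbitrary, and the defining elements may be zero-divisors. The answer does not involve the defining automorphisms. In degree one we also prove Kn\"orrer periodicity over noetherian bases of finite global dimension. Finally we compute Nakayama automorphisms in all degrees, which confirms a conjecture of Liu.
\end{abstract}
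\keywords{Generalized Weyl algebra, homological smoothness, singularity category, twisted Calabi-Yau algebra}
\subjclass[2020]{16E10, 16E40, 16E45, 16S38}
\maketitle

\section{Introduction}

Bavula's generalized Weyl algebras \cite{Bav1}, or GWAs, include the Weyl algebras, $U(\mathfrak{sl}_2)$ and many quantum groups; see the survey \cite{Gad}. A GWA $W=B(\si,\vphi)$ of degree $r$ is built from an algebra $B$, automorphisms $\si_1,\dots,\si_r$ and central elements $\vphi_1,\dots,\vphi_r$. Its homological properties have mostly been studied for $r=1$ and $B$ commutative. The global dimension for $B=\kk[z]$ goes back to \cite{Bav1}, \cite{Hod}. Over a commutative noetherian domain of finite global dimension, Bavula \cite{Bav2} characterized its finiteness by means of the modules $W/(Wx+W\mathfrak p)$, where $\mathfrak p$ is a prime ideal containing $\vphi$.

Homological smoothness was taken up by Liu, for $B=\kk[z]$ in \cite{Liu1} and for $B=\kk[z_1,z_2]$ in \cite{Liu2}. The main theorem of \cite{Liu2} says that $\kk[z_1,z_2](\si,\vphi)$ is homologically smooth exactly when $\vphi$, $\pl\vphi/\pl z_1$, $\pl\vphi/\pl z_2$ generate the unit ideal. Its proof uses an explicit free resolution, and so depends on the number of variables.

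In \S\ref{sec:smooth} we solve the problem over every homologically smooth base. For a subset $I$ of $\{1,\dots,r\}$, let $K_I$ be the Koszul dg algebra of $(\vphi_i)_{i\in I}$ over $B$. When this sequence is regular, $K_I$ can be replaced by $B/(\vphi_i:i\in I)$. The following is part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:A}
A GWA $W=B(\si,\vphi)$ of any degree over a homologically smooth algebra $B$ is homologically smooth if and only if every $K_I$ is. In particular, in degree one and for regular $\vphi$, the algebra $W$ is homologically smooth if and only if $B/(\vphi)$ is.
\end{theorem}

For finitely generated commutative $B$ this becomes a Jacobian criterion (Corollary \ref{cor:comm}), of which the theorem of \cite{Liu2} is a special case. Theorem \ref{thm:main} also decides, with no hypothesis on $B$, when $W$ has finite Hochschild dimension. For smoothness a hypothesis on $B$ is unavoidable, since otherwise the answer does depend on $\si$ (\S\ref{ex:group}).

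The proof rests on an exact sequence of bimodules which ties $W$ directly to $B/(\vphi)$. The same sequence describes the singularities of $W$ when it is not smooth (Theorem \ref{thm:knorrer}).

\begin{theorem}\label{thm:B}
Let $B$ be left noetherian of finite left global dimension, and let $W=B(\si,\vphi)$ have degree one with $\vphi$ regular. Then the singularity categories of $W$ and $B/(\vphi)$ are triangle equivalent.
\end{theorem}

For commutative $B$ and $\si=\id$ this is Kn\"orrer periodicity \cite{Kno} in Orlov's form \cite{Orl}, and our functor is modelled on Orlov's. Noncommutative versions appear in \cite{CKMW}, \cite{MU}, \cite{CW}. They concern twisting automorphisms that fix the potential, whereas here $\si(\vphi)$ need not be related to $\vphi$.

In \S\ref{sec:nak} we turn to Nakayama automorphisms. At the end of \cite[\S4]{Liu2} it is conjectured that the formula found there for two variables holds for any number of variables. The closest later result we know is the computation by Liu and Ma \cite{LM} for Ore extensions of polynomial algebras; see \cite{LWW} for Ore extensions of twisted Calabi-Yau algebras. We prove the following (Theorem \ref{thm:dual}, Corollaries \ref{cor:tcy} and \ref{cor:poly}).

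\begin{theorem}\label{thm:C}
Let $W$ be any GWA of degree $r$ over a homologically smooth algebra $B$. For all $q$,
\[
\Ext^{q+r}_{W^e}(W,W^e)\cong\Ext^q_{B^e}(B,B^e)\ot_BW.
\]
If $B$ is twisted $d$-Calabi-Yau and $W$ is homologically smooth, then $W$ is twisted $(d+r)$-Calabi-Yau. If $B=\kk[z_1,\dots,z_n]$ and $J_i$ is the Jacobian determinant of $\si_i$, then $W$, smooth or not, has the Nakayama automorphism
\[
\nu(x_i)=J_ix_i,\qquad \nu(y_i)=J_i^{-1}y_i,\qquad \nu(z_j)=z_j.
\]
\end{theorem}

Preliminaries are collected in \S\ref{sec:pre}, and \S\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

We work over an arbitrary field $\kk$, and write $\ot=\ot_\kk$ and $A^e=A\ot A^{\mathrm{op}}$. If $X$ is an $A$-bimodule and $\alpha$ is an automorphism of $A$, then $X^\alpha$ is $X$ with the right action twisted by $\alpha$. The \emph{Hochschild dimension} of $A$ is its projective dimension over $A^e$. We say that $A$ is \emph{of type $FP_\infty$} if it has a resolution, possibly infinite, by finitely generated projective $A^e$-modules. This holds, for example, if $A^e$ is noetherian. An algebra is \emph{homologically smooth} if it is of type $FP_\infty$ and has finite Hochschild dimension.

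\subsection{Generalized Weyl algebras}

\begin{definition}[\cite{Bav1}]
Let $\si_1,\dots,\si_r$ be commuting automorphisms of $B$, and let $\vphi_1,\dots,\vphi_r$ be central elements with $\si_i(\vphi_j)=\vphi_j$ for $i\ne j$. The GWA $W=B(\si,\vphi)$ of degree $r$ is generated over $B$ by $x_1,y_1,\dots,x_r,y_r$, with relations
\[
x_ib=\si_i(b)x_i,\quad y_ib=\si_i^{-1}(b)y_i,\quad y_ix_i=\vphi_i,\quad x_iy_i=\si_i(\vphi_i)
\]
for $b\in B$, and $[x_i,x_j]=[x_i,y_j]=[y_i,y_j]=0$ for $i\neq j$. We write $\overline W=B(\id,\vphi)$.
\end{definition}

When $r=1$ we drop the subscripts, and put $v_n=x^n$, $v_{-n}=y^n$ for $n\ge0$. The elements $v_n$ $(n\in\inn)$ form a basis of $W$ as a left and as a right $B$-module. In general
\begin{equation}\label{eq:iterate}
W=W'(\si_r,\vphi_r),
\end{equation}
where $W'$ is the GWA defined by the first $r-1$ automorphisms and elements, and $\si_r$ is extended to $W'$ by fixing the $x_i$ and $y_i$.

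For $r=1$ and $g\in\inn$ we use the $W$-bimodule
\[
P_g=W\ot_BB^{\si^g}\ot_BW .
\]
It is generated by $e_g=1\ot1\ot1$ subject to $e_gb=\si^g(b)e_g$. The elements $e_gv_n$ form a left $W$-basis, and the elements $v_ne_g$ form a right $W$-basis.

All of this makes sense when $B$ is a dg algebra, the $\si_i$ are dg automorphisms, and the $\vphi_i$ are central cocycles of degree zero. The $x_i$ and $y_i$ are then cocycles of degree zero. We need this generality for induction on $r$.

\subsection{Smoothness of dg algebras}

We use cohomological gradings, and refer to \cite{Kel} for derived categories. Call a dg module \emph{free} if it is a direct sum of unshifted copies of the algebra. Let $\per(A^e)$ be the thick subcategory of $\D(A^e)$ generated by $A^e$, and let $\Per(A^e)$ be the one generated by all free $A^e$-modules. A dg algebra $A$ is \emph{homologically smooth} if $A\in\per(A^e)$, and has \emph{finite Hochschild dimension} if $A\in\Per(A^e)$. Both properties are invariant under quasi-isomorphisms, and have their usual meaning for ordinary algebras.

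Let $\Phi\colon\D(A^e)\to\D(A'^e)$ be a triangle functor commuting with direct sums. We often use two immediate facts.
\begin{enumerate}[(F1)]
\item If $\Phi(A^e)\in\per(A'^e)$, then $\Phi$ preserves both $\per$ and $\Per$.
\item If $\Phi(A^e)$ is free, then $\Phi$ preserves $\Per$.
\end{enumerate}

\subsection{Koszul dg algebras}

For a central cocycle $\vphi$ of degree zero in a dg algebra $A$, put
\[
K(\vphi;A)=A\ot\Lambda(\e),\qquad |\e|=-1,\quad d\e=\vphi,
\]
where $\Lambda$ denotes an exterior algebra. If $\vphi$ is regular, then $K(\vphi;A)\to A/(\vphi)$ is a quasi-isomorphism. Given a GWA over $B$, we define $K_I=B\ot\Lambda(\e_i:i\in I)$ with $d\e_i=\vphi_i$. In particular $K_\emptyset=B$.

The first lemma allows us to assume that $\vphi$ is regular.

\begin{lemma}\label{lem:regular}
Let $B(\si,\vphi)$ be a GWA of degree one over a dg algebra. There is another one, $\tilde B(\tilde\si,\tilde\vphi)$, with $\tilde\vphi$ regular, such that $\tilde B$, $\tilde B(\tilde\si,\tilde\vphi)$ and $\tilde B/(\tilde\vphi)$ are quasi-isomorphic to $B$, $B(\si,\vphi)$ and $K(\vphi;B)$ respectively.
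\end{lemma}

\begin{proof}
Let $\tilde B=B\ot\kk[t_m:m\in\inn]\ot\Lambda(\xi_m:m\in\inn)$, with $t_m$ a cocycle of degree $0$ and $d\xi_m=t_m-\si^m(\vphi)$. Extend $\si$ by $\tilde\si(t_m)=t_{m+1}$ and $\tilde\si(\xi_m)=\xi_{m+1}$, and put $\tilde\vphi=t_0$. Define $\pi\colon\tilde B\to B$ by $\pi|_B=\id$, $\pi(t_m)=\si^m(\vphi)$, $\pi(\xi_m)=0$.

In the variables $t_m-\si^m(\vphi)$, the algebra $\tilde B$ is the tensor product of $B$ with a Koszul resolution of $\kk$. So $\pi$ is a quasi-isomorphism. Since $\pi\tilde\si=\si\pi$ and $\pi(t_0)=\vphi$, it extends to the GWAs, where it is a direct sum of copies of $\pi$. Finally, both maps $\tilde B/(t_0)\leftarrow K(t_0;\tilde B)\to K(\vphi;B)$ are quasi-isomorphisms.
\end{proof}

The morphism $u$ in the next proof is the bimodule form of the cohomology operator of a hypersurface \cite{Eis}.

\begin{lemma}\label{lem:nilp}
Let $A$ be a homologically smooth dg algebra with $H^n(A)=0$ for $n\gg0$. If $K=K(\vphi;A)$ has finite Hochschild dimension, then it is homologically smooth.
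\end{lemma}

\begin{proof}
The kernel of the multiplication $K\ot_AK\to K$ is generated freely, on either side, by $\e\ot1-1\ot\e$. This is a cocycle of degree $-1$ which graded-commutes with $K$. So there is a triangle
\[
K[1]\To K\ot_AK\To K\xrightarrow{\ u\ }K[2]
\]
in $\D(K^e)$. By (F1), $K\ot_AK=K\lot_AA\lot_AK$ lies in $\per(K^e)$. By the octahedral axiom, so does the cone of $u^m\colon K\to K[2m]$ for every $m\geq1$.

The objects $X$ with $\Hom_{\D(K^e)}(X,K[n])=0$ for $n\gg0$ form a thick subcategory. It contains the free modules, since $H^n(K)=0$ for $n\gg0$. Hence it contains $K$, and $u^m=0$ for large $m$. Then $K[1]$ is a direct summand of the cone of $u^m$.
\end{proof}

\section{Homological smoothness of a GWA over an arbitrary algebra}\label{sec:smooth}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $B$ be any algebra and $W=B(\si,\vphi)$ any GWA of degree $r$. Let $I$ range over all subsets of $\{1,\dots,r\}$, including the empty one.
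\begin{enumerate}[\upshape(1)]
\item $W$ has finite Hochschild dimension if and only if every $K_I$ has.
\item The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item every $K_I$ is homologically smooth;
\item $\overline W$ is homologically smooth;
\item $W$ is homologically smooth and $B$ is of type $FP_\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Liu observed, for polynomial algebras in one or two variables, that passing from $\overline W$ to $W$ preserves both smoothness and its failure \cite[Remark 3.1]{Liu2}. Part (2) shows that this is true over every base of type $FP_\infty$.
\end{remark}

\subsection{Construction of two exact sequences}\label{subsec:seq}

In this subsection $B$ is a dg algebra, $r=1$, and $\vphi$ is regular. Put
\[
C=B/(\vphi),\qquad M=W/Wx,\qquad N=W/xW,\qquad N'=W/yW.
\]
From the basis $(v_n)$ we read off
\begin{equation}\label{eq:MN}
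M=\bigoplus_{m\ge0}y^mC,\qquad N=\bigoplus_{m\ge0}\bigl(B/(\si(\vphi))\bigr)y^m,\qquad N'=\bigoplus_{m\ge0}Cx^m.
\end{equation}
Thus $M$ is a $W$-$C$-bimodule and $N'$ is a $C$-$W$-bimodule. We make $N$ a $C$-$W$-bimodule by letting $b\in B$ act as left multiplication by $\si(b)$. All three are free over $C$.

Since $\vphi$ is regular, $x$ and $y$ are regular in $W$. Hence each of $M$, $N$, $N'$ has a resolution $0\to W\to W$ as a one-sided $W$-module.

\begin{lemma}\label{lem:retract}
$N'\lot_WM\cong C$ in $\D(C^e)$.
\end{lemma}

\begin{proof}
As a complex, $N'\lot_WM$ is the cone of left multiplication by $y$ on $M$. By \eqref{eq:MN} this map is injective. So the canonical morphism of $C$-bimodules from $N'\lot_WM$ to $N'\ot_WM=M/yM=C$ is a quasi-isomorphism.
\end{proof}

Define bimodule maps $\pl\colon P_1\to P_0$ and $\mu\colon P_0\to W$ by $\pl(e_1)=xe_0-e_0x$ and $\mu(e_0)=1$. Let $Q$ be the cokernel of $\pl$.

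\begin{proposition}\label{prop:seq}
There are exact sequences of dg $W$-bimodules
\begin{gather}
0\To P_1\xrightarrow{\ \pl\ }P_0\To Q\To0,\label{eq:seq1}\\
0\To M\ot_CN\To Q\xrightarrow{\ \mu\ }W\To0.\label{eq:seq2}
\end{gather}
\end{proposition}

\begin{proof}
For $n\ge0$ put
\[
f_n=(e_0x-xe_0)x^n,\qquad g_n=(e_0y-ye_0)y^n.
\]
Together with $e_0$ these form a left $W$-basis of $P_0$, because they arise from the basis $(e_0v_n)$ by a unitriangular change. So the $f_n$ and $g_n$ form a left $W$-basis of $\ker\mu$. On the left basis $(e_1v_n)$ of $P_1$ we have
\[
\pl(e_1x^n)=-f_n,\qquad
\pl(e_1y^{n+1})=xe_0y^{n+1}-\si(\vphi)e_0y^n=xg_n .
\]
As $x$ is regular, $\pl$ is injective, and
\begin{equation}\label{eq:kernel}
\ker\mu/\im\pl=\bigoplus_{n\ge0}(W/Wx)\,g_0y^n .
\end{equation}

In $Q$ we have $xg_0=0$ and $bg_0=g_0\si(b)$. Since $xe_0=e_0x$ in $Q$, we also have $g_0x=e_0\vphi-yxe_0=0$. Therefore $a\ot a'\mapsto ag_0a'$ is a well-defined map of dg bimodules $M\ot_CN\to\ker\mu/\im\pl$. By \eqref{eq:MN} its source is $\bigoplus_{n\geq0}M\ot y^n$, so it is bijective by \eqref{eq:kernel}.
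\end{proof}

\subsection{Proof of sufficiency}

\begin{proposition}\label{prop:suff}
Let $W$ be a GWA of degree $r$ over a dg algebra $B$. If every $K_I$ is homologically smooth, then so is $W$. If every $K_I$ has finite Hochschild dimension, then so has $W$.
\end{proposition}

\begin{proof}
We prove the first assertion. For the second, replace $\per$ by $\Per$ throughout.

Let $r=1$. By Lemma \ref{lem:regular} we may assume that $\vphi$ is regular, and that $B$ and $C$ are homologically smooth. The exact functor $W\ot_B(-)^{\si^g}\ot_BW$ sends $B^e$ to $W^e$ and $B$ to $P_g$. So $P_0$ and $P_1$ lie in $\per(W^e)$ by (F1), and then so does $Q$ by \eqref{eq:seq1}.

The exact functor $M\ot_C-\ot_CN$ sends $C^e$ to $M\ot N$. This lies in $\per(W^e)$, as we see by tensoring the two-term resolutions of $M$ and $N$. By (F1) again, $M\ot_CN\in\per(W^e)$. Now \eqref{eq:seq2} gives $W\in\per(W^e)$.

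For $r>1$ write $W=W'(\si_r,\vphi_r)$ as in \eqref{eq:iterate}. For $i<r$ the automorphism $\si_i$ fixes $\vphi_r$, so it extends to $K_{\{r\}}$ by fixing $\e_r$. Then
\begin{equation}\label{eq:KW}
K(\vphi_r;W')=K_{\{r\}}\bigl((\si_i)_{i<r},(\vphi_i)_{i<r}\bigr).
\end{equation}
The Koszul algebras of the GWA $W'$ are the $K_I$ with $r\notin I$. Those of the GWA \eqref{eq:KW} are the $K_I$ with $r\in I$. By induction both $W'$ and $K(\vphi_r;W')$ are homologically smooth, and the case of degree one applies.
\end{proof}

\subsection{Proof of necessity}

\begin{proposition}\label{prop:nec}
Let $W$ be a GWA of degree $r$ over a dg algebra $B$. If $W$ has finite Hochschild dimension, then so has every $K_I$.
\end{proposition}

\begin{proof}
Let $r=1$. By Lemma \ref{lem:regular} we may assume that $\vphi$ is regular. Since $W^e$ is free over $B^e$, restriction and (F2) give $W\in\Per(B^e)$. The $B$-bimodule $B$ is a direct summand of $W$, so $B\in\Per(B^e)$.

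The functor $N'\lot_W-\lot_WM$ sends $W^e$ to $N'\ot M$, which is free over $C^e$ by \eqref{eq:MN}. It sends $W$ to $C$ by Lemma \ref{lem:retract}. So $C\in\Per(C^e)$ by (F2).

For $r>1$, the case of degree one shows that $W'$ and $K(\vphi_r;W')$ have finite Hochschild dimension. We conclude by \eqref{eq:KW} and induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:suff} and \ref{prop:nec}. Proposition \ref{prop:suff} also shows that (a) implies (b) and (c).

Assume (c). By (1), all $K_I$ have finite Hochschild dimension. In particular $K_\emptyset=B$ is homologically smooth. For $i\in I$ we have $K_I=K(\vphi_i;K_{I\setminus\{i\}})$, and these dg algebras live in nonpositive degrees. So (a) follows from Lemma \ref{lem:nilp} by induction on $|I|$.

Assume (b). The inclusion $B\to\overline W$ has an algebra retraction, given by $x_i\mapsto1$ and $y_i\mapsto\vphi_i$. By (F1), $B\lot_{\overline W}B\in\per(B^e)$. The composite
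\[
B=B\lot_BB\To B\lot_{\overline W}B\To B
\]
is the identity, so $B$ is homologically smooth. Hence (c) holds for $\overline W$, and (a) follows.
\end{proof}

\begin{corollary}\label{cor:comm}
Let $B$ be commutative and finitely generated. Then $W$ is homologically smooth if and only if $B$ is smooth over $\kk$ and, at each closed point $p$ of $\Spec(\bar\kk\ot B)$, the differentials $d\vphi_i(p)$ of those $\vphi_i$ which vanish at $p$ are linearly independent.

For $B=\kk[z_1,\dots,z_n]$ this says that, for each nonempty $I$, the elements $\vphi_i$ $(i\in I)$ and the $|I|\times|I|$ minors of $(\pl\vphi_i/\pl z_j)_{i\in I,\,1\le j\le n}$ generate $B$. In degree one it reads
\[
(\vphi,\pl\vphi/\pl z_1,\dots,\pl\vphi/\pl z_n)=B.
\]
\end{corollary}

\begin{proof}
A finitely generated commutative algebra $A$ is homologically smooth if and only if it is smooth over $\kk$. Indeed, the diagonal of a smooth scheme is a regular embedding, and conversely the Hochschild dimension of $A$ bounds the global dimension of $\bar\kk\ot A$. Since $B^e$ is noetherian, Theorem \ref{thm:main} shows that $W$ is homologically smooth if and only if $\overline W$ is smooth, and that $B$ is then smooth.

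So let $B$ be smooth, and extend scalars to $\bar\kk$. The algebra $\overline W$ is the quotient of $B[x_1,y_1,\dots,x_r,y_r]$ by the regular sequence $(x_iy_i-\vphi_i)$. It is smooth if and only if the covectors $x_i\,dy_i+y_i\,dx_i-d\vphi_i$ are independent at each of its closed points.

At a point over $p$, a relation among these covectors can involve only indices with $x_i=y_i=0$, hence with $\vphi_i(p)=0$. It is then a relation among the corresponding $d\vphi_i(p)$. Conversely, over each $p$ there is a point at which $x_i=y_i=0$ for all $i$ with $\vphi_i(p)=0$. This proves the first assertion. The rest is the Nullstellensatz.
\end{proof}

\subsection{Singularity categories}

For a ring $R$, let $\D'_\sg(R)$ be the quotient of the bounded derived category of all left modules by the bounded complexes of projectives. For left noetherian $R$, the singularity category $\D_\sg(R)$ is defined in the same way with finitely generated modules. The natural functor $\D_\sg(R)\to\D'_\sg(R)$ is fully faithful \cite{Orl}, \cite{Che}. We keep the notation of \S\ref{subsec:seq}.

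\begin{theorem}\label{thm:knorrer}
Let $B$ be an algebra of finite left global dimension $d$, let $r=1$, and let $\vphi$ be regular. Then $F=M\ot_C-$ induces a triangle equivalence $\D'_\sg(C)\to\D'_\sg(W)$. If $B$ is left noetherian, it restricts to a triangle equivalence $\D_\sg(C)\to\D_\sg(W)$.
\end{theorem}

\begin{proof}
Put $G=N\lot_W-$ and $G'=N'\lot_W-$. The bimodules $M$, $N$, $N'$ are free over $C$ and have projective dimension at most one over $W$. So $F$, $G$, $G'$ induce functors between the categories $\D'_\sg$. Lemma \ref{lem:retract} gives $G'F\cong\id$.

For a bounded complex $V$ of $W$-modules, \eqref{eq:seq2} gives a natural triangle
\[
FG(V)\To Q\lot_WV\To V\To FG(V)[1].
\]
By \eqref{eq:seq1}, $Q\lot_WV$ is the cone of a map between bounded complexes induced from $B$. As $d<\infty$, it vanishes in $\D'_\sg(W)$. So $FG[1]\cong\id$, and $F$ is an equivalence with quasi-inverse $G'$.

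Now let $B$ be left noetherian. Then so is $W$ \cite{Bav1}, and $F$ preserves finitely generated modules. It remains to prove that the restricted functor is dense. Passing to a syzygy, we see that every object of $\D_\sg(W)$ is a shift of a submodule $V$ of some $W^m$. Since $y$ acts injectively on $V$, we have $G'(V)=V/yV$. We must show that this is isomorphic in $\D'_\sg(C)$ to a finitely generated module.

For $j\geq0$ put
\[
V_j=V\cap\Bigl(\bigoplus_{n\le j}Bv_n\Bigr)^m,\qquad Y_j=V_j/yV_{j+1}.
\]
We have $xV_j\subseteq V_{j+1}$ and $yV_{j+1}\subseteq V_j$. Thus $Y_j$ is a $C$-module, and $V/yV=\varinjlim Y_j$. Each $V_j$ is finitely generated over the left noetherian ring $B[y;\si^{-1}]$. So $V_j/yV_j$ is finitely generated over $B$, and hence so is its quotient $Y_j$.

For $j\geq1$, identify $T_j=V_j/V_{j-1}$ with $L_jx^j$, where $L_j$ is a submodule of $B^m$. Multiplication by $x$ shows that $\si(L_j)\subseteq L_{j+1}$. The ascending chain $\si^{-j}(L_j)$ stabilizes, so $xT_j=T_{j+1}$ for all $j\ge j_0$, say. For these $j$, the map $y\colon T_{j+1}\to T_j$ is injective, because $\vphi$ is regular, and its image is $yxT_j=\vphi T_j$. The snake lemma gives exact sequences
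\[
0\To Y_{j-1}\To Y_j\To T_j/\vphi T_j\To0\qquad(j\ge j_0).
\]
Since $\vphi$ acts injectively on $T_j$, the module $T_j/\vphi T_j=C\lot_BT_j$ has projective dimension at most $d$ over $C$. A module that is the union of an ascending chain starting at $0$, whose factors have projective dimension at most $d$, has projective dimension at most $d$ \cite{Aus}. This applies to $(V/yV)/Y_{j_0}$. Hence $G'(V)\cong Y_{j_0}$ in $\D'_\sg(C)$, and $V\cong F(Y_{j_0})$.
\end{proof}

\section{Nakayama automorphisms}\label{sec:nak}

From now on $B$ is an ordinary algebra, and no regularity is assumed of the $\vphi_i$. An algebra $A$ \emph{has the Nakayama automorphism $\nu$ in degree $d$} if $\Ext^q_{A^e}(A,A^e)$ is isomorphic to $A^\nu$ for $q=d$ and vanishes otherwise. If $A$ is also homologically smooth, it is \emph{twisted $d$-Calabi-Yau}, and it is \emph{Calabi-Yau} if moreover $\nu$ is inner. Here $\Ext$ is computed with the outer bimodule structure of $A\ot A$, and the inner structure makes it a bimodule.

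Let $\alpha$ be an automorphism of $B$, and let $\lambda\colon Y\to Y'$ be a map of $B$-bimodules that is $\alpha$-semilinear on both sides. The rule $f\mapsto\lambda\circ f\circ(\alpha^{-1})^{\ot q}$ on Hochschild cochains defines a map
\[
H^q(\alpha,\lambda)\colon H^q(B,Y)\To H^q(B,Y').
\]
In particular $\alpha_*=H^q(\alpha,\alpha\ot\alpha)$ is an $\alpha$-semilinear bijection of $U^q=H^q(B,B\ot B)$. We put $U^q=0$ for $q<0$.

We make $\Omega^q=U^q\ot_BW$ a $W$-bimodule by extending the left action of $B$ as follows:
\begin{equation}\label{eq:action}
x_i(u\ot w)=\si_{i*}(u)\ot x_iw,\qquad y_i(u\ot w)=\si_{i*}^{-1}(u)\ot y_iw .
\end{equation}
The relations for $y_ix_i$ and $x_iy_i$ hold because the left and right actions of a central element agree on Hochschild cohomology, and hence on $U^q$. The other relations are clear.

\begin{theorem}\label{thm:dual}
Let $W$ be a GWA of degree $r$ over an algebra $B$ of type $FP_\infty$. Then $W$ is of type $FP_\infty$, and $\Ext^{q+r}_{W^e}(W,W^e)\cong\Omega^q$ as $W$-bimodules for all $q\in\inn$.
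\end{theorem}

We need three lemmas, in all of which $r=1$. Let $\w$ range over the words in $x$, $y$ whose letters alternate, including the empty word. Write $|\w|$ for the length, and put $\deg x=1$, $\deg y=-1$. Let $\R_p$ be the direct sum, over the words of length $p$, of copies of $P_{\deg\w}$ with generators $[\w]$. Define
\[
d[s_1\cdots s_p]=s_1[s_2\cdots s_p]+(-1)^p[s_1\cdots s_{p-1}]s_p .
\]
For $p\geq2$, the words $s_3\cdots s_p$ and $s_1\cdots s_{p-2}$ are the same word $\w'$, and $s_1s_2=\si^{\deg\w'}(s_{p-1}s_p)$ in $B$. So $d^2[s_1\cdots s_p]=s_1s_2[\w']-[\w']s_{p-1}s_p=0$.

Up to notation, $\R_\bullet$ is the periodic complex of \cite{Liu1}, where the next lemma is proved for regular $\vphi$. Below, $A_0=\kk[x,y]/(xy)$, with basis $(v_i)_{i\in\inn}$. In $A_0$ the annihilator of $x$ is $(y)$, the annihilator of $y$ is $(x)$, and $(x)\cap(y)=0$.

\begin{lemma}\label{lem:res}
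For every central $\vphi$, the map $\mu\colon\R_0\to W$ makes $\R_\bullet$ a resolution of $W$.
\end{lemma}

\begin{proof}
We have $\R_\bullet=\bigoplus v_i[\w]W$. Filter it by giving $v_i[\w]W$ the weight $|i|+|\w|$. The associated graded complex is the tensor product over $\kk$ of $W$ with the complex $\bigoplus A_0[\w]$, whose differential is $a[s_1\cdots s_p]\mapsto as_1[s_2\cdots s_p]$. By the facts just recalled, the latter complex resolves $\kk[\emptyset]$. The filtration is exhaustive and bounded below. So the inclusion $[\emptyset]W\to\R_\bullet$ is a quasi-isomorphism, and $\mu$ maps $[\emptyset]W$ bijectively to $W$.
\end{proof}

Suppose that $s,s'\in\{1,x,y\}$ and $g=\deg s+h+\deg s'$. The bimodule map $\rho\colon P_g\to P_h$ with $\rho(e_g)=se_hs'$ has a \emph{transpose}
\[
\rho^\vee\colon P_{-h}\To P_{-g},\qquad e_{-h}\longmapsto s'e_{-g}s .
\]

\begin{lemma}\label{lem:transpose}
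Let $B$ be of type $FP_\infty$. There are isomorphisms of $W$-bimodules
\[
\kappa_g\colon P_{-g}\ot_W\Omega^q\To\Ext^q_{W^e}(P_g,W^e)
\]
under which the map $\rho^*$ induced by $\rho$ becomes $\rho^\vee\ot\id$.
\end{lemma}

\begin{proof}
Since $W^e$ is free over $B^e$, we have $\Ext^q_{W^e}(P_g,X)=H^q(B,X^{\si^{-g}})$ for every $W$-bimodule $X$. Put $m=\deg s$. The map
\[
\lambda\colon X^{\si^{-h}}\To X^{\si^{-g}},\qquad \lambda(\xi)=s\xi s',
\]
is $\si^m$-semilinear. We claim that $\rho^*=H^q(\si^m,\lambda)$. Both sides are morphisms of $\delta$-functors in $X$, they agree for $q=0$, and $\Ext^*_{W^e}(P_h,-)$ is a universal $\delta$-functor. This proves the claim.

Now take $X=W\ot W$. For $w,w'\in W$ consider the $B$-bimodule map
\[
\iota^g_{w,w'}\colon B\ot B\To X^{\si^{-g}},\qquad b\ot b'\longmapsto bw\ot w'\si^{-g}(b').
\]
We have $P_{-g}\ot_W\Omega^q=W^{\si^{-g}}\ot_BU^q\ot_BW$. Define
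\[
\kappa_g(w'\ot u\ot w)=H^q(\id,\iota^g_{w,w'})(u).
\]
This is balanced over $B$ at both places, and it is $W$-bilinear for the inner structure of $X$. The maps $\iota^g_{v_i,v_j}$ exhibit $X^{\si^{-g}}$ as a direct sum of copies of $B\ot B$. Since $B$ is of type $FP_\infty$, the functor $H^q(B,-)$ commutes with direct sums. So $\kappa_g$ is bijective.

Finally, $\lambda\circ\iota^h_{w,w'}=\iota^g_{sw,w's'}\circ(\si^m\ot\si^m)$. Therefore
\[
\rho^*\kappa_h(w'\ot u\ot w)=\kappa_g\bigl(w's'\ot\si_*^m(u)\ot sw\bigr),
\]
which is the assertion, in view of \eqref{eq:action}.
\end{proof}

Transposing $\R_\bullet$ gives a cochain complex $\R^\vee$. It has generators $[\w]^*$ of degree $|\w|$, with $[\w]^*b=\si^{-\deg\w}(b)[\w]^*$, and differential
\[
\delta[\w]^*=\sum_s[s\w]^*s+(-1)^{|\w|+1}\sum_ss[\w s]^* .
\]
Each sum is over the letters $s$ for which the new word alternates. One checks $\delta^2=0$ in the same way as $d^2=0$. Put
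\[
\theta=[x]^*x-y[y]^*,\qquad \theta'=x[x]^*-[y]^*y .
\]
We have $\delta[x]^*=[yx]^*y+y[xy]^*$ and $\delta[y]^*=[xy]^*x+x[yx]^*$. Together with $\vphi[x]^*=[x]^*\si(\vphi)$ and $[y]^*\vphi=\si(\vphi)[y]^*$, these give
\begin{equation}\label{eq:theta}
\delta\theta=0,\quad \theta-\theta'=\delta[\emptyset]^*,\quad b\theta=\theta b,\quad x\theta=\theta'x,\quad y\theta'=\theta y .
\end{equation}

\begin{lemma}\label{lem:dualcx}
For any $W$-bimodule $\Omega$, the cohomology of $\R^\vee\ot_W\Omega$ is concentrated in degree $1$. The map $\omega\mapsto\theta\ot\omega$ induces an isomorphism of bimodules $\Omega\cong H^1(\R^\vee\ot_W\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the map to $H^1$ is defined and is a bimodule map. We have $\R^\vee\ot_W\Omega=\bigoplus v_i[\w]^*\ot\Omega$. Filter this by giving $v_i[\w]^*\ot\Omega$ the weight $|i|-|\w|$. The filtration is exhaustive, and bounded below in each cohomological degree.

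The first sum in $\delta$ lowers the weight. So does any term of the second sum in which $x$ meets $y$. Hence the associated graded complex is $E\ot\Omega$, where $E=\bigoplus A_0[\w]^*$ has the differential
\[
a[\w]^*\longmapsto(-1)^{|\w|+1}\sum_sas[\w s]^*.
\]
The complex $E$ is exact in degree $0$ and in degrees $\ge2$. Its $1$-cocycles are $(x)[x]^*\oplus(y)[y]^*$. Its $1$-coboundaries are spanned by $x[x]^*+y[y]^*$ and by $x^i[x]^*$, $y^i[y]^*$ for $i\ge2$. So $H^1(E)$ is one-dimensional, spanned by the class of $y[y]^*$, which is the leading term of $-\theta$.

Give $\Omega$ the weight $0$. Then $\Omega[-1]\to\R^\vee\ot_W\Omega$ is a filtered map which is a quasi-isomorphism on associated graded complexes. Hence it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $r=1$. Each $P_g$ is induced from a twist of $B$, so it has a resolution by finitely generated projective $W^e$-modules. By Lemma \ref{lem:res} the same is true of $W$. That lemma also gives a first quadrant spectral sequence of $W$-bimodules
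\[
E_1^{pq}=\Ext^q_{W^e}(\R_p,W^e)\Longrightarrow\Ext^{p+q}_{W^e}(W,W^e).
\]
By Lemma \ref{lem:transpose} its $q$th row is $\R^\vee\ot_W\Omega^q$. By Lemma \ref{lem:dualcx}, $E_2^{1q}\cong\Omega^q$, and $E_2^{pq}=0$ for $p\ne1$. This proves the theorem in degree one.

The isomorphism just found is natural, in the following sense. Let $\tau$ be an automorphism of $B$ that commutes with $\si$ and fixes $\vphi$, and extend it to $W$ by fixing $x$ and $y$. Then $\tau$ acts semilinearly on $\R_\bullet$ and $\R^\vee$, fixing $[\w]$, $[\w]^*$ and $\theta$, and this action is compatible with the maps $\kappa_g$. So the isomorphism carries $\tau_*\ot\tau$ on $\Omega^q$ to $\tau_*$ on $\Ext^{q+1}_{W^e}(W,W^e)$.

We now prove the theorem, together with its naturality, by induction on $r$. By induction $W'$ is of type $FP_\infty$, so the case of degree one applies to \eqref{eq:iterate}. It gives
\[
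\Ext^{q+r}_{W^e}(W,W^e)\cong(U^q\ot_BW')\ot_{W'}W=U^q\ot_BW .
\]
Naturality for $W'$, applied to $\tau=\si_r$, shows that $x_r$ sends $(u\ot1)\ot w$ to $(\si_{r*}(u)\ot1)\ot x_rw$, and similarly for $y_r$. So the left action is \eqref{eq:action}. The composite isomorphism is natural because both steps are.
\end{proof}

\begin{corollary}\label{cor:tcy}
Let $B$ be of type $FP_\infty$, with Nakayama automorphism $\nu_B$ in degree $d$. Let $u\in U^d$ correspond to $1\in B^{\nu_B}$, and define units $h_i\in B$ by $\si_{i*}(u)=h_i^{-1}u$. Then $W$ has the Nakayama automorphism $\nu$ in degree $d+r$, where
\[
\nu|_B=\nu_B,\qquad \nu(x_i)=h_ix_i,\qquad \nu(y_i)=y_ih_i^{-1}.
\]
It is twisted $(d+r)$-Calabi-Yau if and only if every $K_I$ is homologically smooth.
\end{corollary}

\begin{proof}
The $\si_{i*}$ and their inverses send free generators of the left $B$-module $U^d$ to free generators. So the $h_i$ exist, and by \eqref{eq:action} the element $e=u\ot1$ freely generates $\Omega^d$ on either side. Thus $\Omega^d\cong W^\nu$, where $ew=\nu(w)e$. Now $eb=\nu_B(b)e$ and $x_ie=h_i^{-1}ex_i$. Also $y_ie=\si_i^{-1}(h_i)ey_i$, because $\si_{i*}^{-1}(u)=\si_i^{-1}(h_i)u$. These give the formulas for $\nu$. The last assertion is Theorem \ref{thm:main}.
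\end{proof}

The case $r=1$ of the next formula is the conjecture of \cite{Liu2}.

\begin{corollary}\label{cor:poly}
Let $B=\kk[z_1,\dots,z_n]$, and let $J_i\in\kk^\times$ be the Jacobian determinant of $\si_i$. Every GWA $W$ over $B$ has the Nakayama automorphism
\[
\nu(x_i)=J_ix_i,\qquad \nu(y_i)=J_i^{-1}y_i,\qquad \nu(z_j)=z_j
\]
in degree $n+r$. It is Calabi-Yau if and only if the condition of Corollary \ref{cor:comm} holds and all $J_i=1$.
\end{corollary}

\begin{proof}
The Koszul complex of the elements $\zeta_j=z_j\ot1-1\ot z_j$ resolves $B$ over $B^e$. It shows that $\nu_B=\id$, with $u$ the class dual to the top generator.

For an automorphism $\alpha$ of $B$, write $(\alpha\ot\alpha)(\zeta_j)=\sum_ka_{jk}\zeta_k$. Multiplication $B^e\to B$ sends $a_{jk}$ to $\pl\alpha(z_j)/\pl z_k$. The exterior powers of $(a_{jk})$ give a semilinear lift $\tilde\alpha$ of $\alpha$ to the Koszul complex. The map $\alpha_*^{-1}$ is induced by $f\mapsto(\alpha\ot\alpha)^{-1}\circ f\circ\tilde\alpha$. It therefore multiplies $u$ by the Jacobian determinant of $\alpha$, which is a scalar. So $h_i=J_i$.

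It remains to see that, for smooth $W$, the automorphism $\nu$ is inner only if all $J_i=1$. In this case all $\vphi_i\ne0$, so $W$ is a $\inn^r$-graded domain and its units are homogeneous. They are thus scalar multiples of monomials in those $x_j$, $y_j$ for which $\vphi_j\in\kk^\times$. Such monomials commute with every $x_i$, so inner automorphisms fix every $x_i$.
\end{proof}

\begin{remark}
For a homologically smooth algebra $A$, the Hochschild dimension is the largest $q$ with $\Ext^q_{A^e}(A,A^e)\ne0$. So if $B$ and $W$ are homologically smooth, Theorem \ref{thm:dual} shows that the Hochschild dimension of $W$ exceeds that of $B$ by exactly $r$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{GWAs over $U(\mathfrak{sl}_2)$}

Let $\kk$ be algebraically closed of characteristic zero, let $B=U(\mathfrak{sl}_2)$, and let $c=4fe+h^2+2h$ be the Casimir element. Take $\vphi=p(c)$ for a nonzero polynomial $p$, and let $\si$ be any automorphism of $B$. Then $W$ is homologically smooth if and only if $p$ has simple roots and $p(-1)\ne0$.

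Indeed, $B/(\vphi)$ is the product of the algebras $B/(c-\lambda)^m$, where $\lambda$ is a root of multiplicity $m$. Such a factor is free over $\kk[c]/(c-\lambda)^m$. If $m\ge2$, restriction to this subalgebra shows that the module $B/(c-\lambda)$ has infinite projective dimension. If $m=1$, the factor is a GWA over $\kk[h]$ with defining element $(\lambda+1-(h+1)^2)/4$, so it is homologically smooth exactly when $\lambda\ne-1$.

Thus the criterion cannot be read off from the centre $\kk[c]$ alone. For $\vphi=c+1$, two applications of Theorem \ref{thm:knorrer} give $\D_\sg(W)\simeq\D_\sg(\kk[t]/(t^2))$ for every $\si$.

\subsection{A smooth GWA defined by a zero-divisor}

Let
\[
B=\begin{pmatrix}\kk[t]&\kk[t]/(t)\\0&\kk[t]\end{pmatrix},\qquad \vphi=t\cdot1 .
\]
A triangular dg algebra is homologically smooth if its diagonal entries are, and its off-diagonal entry is a perfect bimodule \cite{LS}. This applies to $B$. It also applies to $K(\vphi;B)$, whose diagonal entries are quasi-isomorphic to $\kk$ and whose off-diagonal entry is two-dimensional. So $B(\si,\vphi)$ is homologically smooth for every $\si$, although $\vphi$ is a zero-divisor.

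On the other hand, for $B=\kk$ and $\vphi=0$, the algebra $B/(\vphi)$ is smooth and $W=\kk[x,y]/(xy)$ is not. So the Koszul algebras in Theorem \ref{thm:A} cannot in general be replaced by quotient algebras.

\subsection{A smooth GWA over a non-smooth algebra}\label{ex:group}

Let $\Gamma$ be the free group on $a$ and $x$, and let $\Gamma_0$ be the normal closure of $a$. It is free on the infinitely many elements $x^max^{-m}$. Put $B=\kk\Gamma_0$ and $\vphi=1$, and let $\si$ be conjugation by $x$. Then $W=\kk\Gamma$ is homologically smooth.

However, $B$ is not of type $FP_\infty$, since its augmentation ideal is not finitely generated. By Theorem \ref{thm:main}, $\overline W$ is not homologically smooth. So the condition on $B$ in Theorem \ref{thm:main}(2)(c) cannot be dropped, and no smoothness criterion independent of $\si$ is valid over all algebras.

\end{document}
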